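# Coexistence of spin-Peierls and Néel order in a model of Zn-doped CuGeO₃: the low-doping phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Heisenberg chains with an Ising interchain exchange, a fluctuating three-dimensional lattice and a concentration $x$ of quenched vacancies. All interactions are short ranged. For a stiff lattice and small $x$, we prove that the chains dimerize spontaneously below a temperature independent of $x$. Antiferromagnetic long-range order appears at low temperature and coexists with the dimerization. For every dimerization amplitude the Néel temperature obeys $T_N\ge\exp(-Cx^{-1/2})$, so there is no threshold concentration and the empirical law $\exp(-B/x)$ fails as $x\to0$. For strong dimerization and weak interchain exchange, we prove that $\ln(1/T_N)$ is of order $x^{-1/3}$ and find its coefficient to leading order in the couplings.

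## I. Introduction

Replacing Cu by Zn lowers the spin-Peierls (SP) transition temperature of CuGeO₃ and produces an antiferromagnetic (AF) phase [1]. Regnault *et al.* found that both orders are present together in Si-doped crystals [2]. Sasago *et al.* established this for Zn doping, and followed the SP transition to 6% Zn [3]. Manabe *et al.* later observed AF order down to $x\approx10^{-3}$ and fitted the Néel temperature by $A\exp(-B/x)$ [4].

Fukuyama, Tanimoto and Saito explained the coexistence with a phase Hamiltonian [5]. Later approximate theories disagree about the dilute limit. Mostovoy, Khomskii and Knoester obtained a critical concentration [6]. Fabrizio, Mélin and Souletie found none, but argued from a two-dimensional decimation that the order is not truly long ranged at very low doping [7]. Simulations on a rigid dimerized background support impurity-induced order [8]. Percolation arguments, originally devised for dilute ferromagnets [9], suggest $\ln(1/T_N)\propto x^{-1/3}$ [10]. Related rigorous results concern annealed dilution [11] or nonuniform perturbations of an ordered antiferromagnet [12].

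Two difficulties stand in the way of a proof. Vacancies act as random fields on the dimerization pattern, and the moments they release couple so weakly that rare lattice defects could matter. The present paper controls both effects in one microscopic model. To our knowledge it gives the first proof of the coexistence, and the first proof of the percolation law for $T_N$ in a doped SP system.

## II. Model Details

### A. Hamiltonian

Let $\Lambda=\{0,\dots,2N-1\}^3$, with chains along $e_1$. The occupation numbers $\eta_i\in\{0,1\}$, $i\in\mathbb Z^3$, are independent and vanish with probability $x$. A classical variable $\tau_i\in\{-1,0,1\}$ describes the local distortion, with $\tau_i=1$ outside $\Lambda$. In units of the mean chain exchange,

$$
\begin{aligned}
H={}&\sum_i\eta_i\eta_{i+e_1}\big[1+\delta(-1)^{i_1}\tau_i\big]\,\mathbf S_i\cdot\mathbf S_{i+e_1}
+J'\sum_{\langle ij\rangle\perp e_1}\eta_i\eta_jS_i^zS_j^z\\
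&+K_0\sum_{i\in\Lambda}\tau_i^2+K\sum_{\langle ij\rangle}(\tau_i-\tau_j)^2 .
\end{aligned}\tag{1}
$$

Here $0<\delta<1$ and $0<J'\le1$. The spins $1/2$ have free boundaries. We keep a decoupled spin on each vacancy, which changes no observable. The exchange constant of a bond is written $J_{ij}$.

The bulk Hamiltonian is invariant under translation by $e_1$ combined with $\tau\to-\tau$. Its elastic part is minimized by $\tau\equiv0$, so any dimerization must be driven by the spins.

Let $\langle\cdot\rangle$ be the thermal average over spins and lattice at $T=1/\beta$, and $\mathbb E$ the average over $\eta$. The two superlattice intensities are the large-$N$ limits of

$$
I_{\rm SP}=\mathbb E\Big\langle\Big(\frac1{|\Lambda|}\sum_i\tau_i\Big)^2\Big\rangle,\qquad
I_{\rm AF}=\mathbb E\Big\langle\Big(\frac1{|\Lambda|}\sum_i\epsilon_i\eta_iS^z_i\Big)^2\Big\rangle ,
$$

where $\epsilon_i=(-1)^{i_1+i_2+i_3}$. Lower bounds refer to the lower limit, and vanishing to the upper limit. Below, $C$ and $c$ are positive absolute constants unless stated otherwise.

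Let $u_0$ and $u_\delta$ be the ground-state spin energies per site of the pure crystal with $\tau\equiv0$ and $\tau\equiv1$. Put $g=u_0-u_\delta$. The SP instability condition is $K_0<g$. It can be met for every $\delta$ when $J'$ is small.

**Lemma 1.** *We have $g\ge g_1(\delta)-J'/2$, where the single-chain gain $g_1$ is positive and at least $(3\delta-1)/8$.*

*Proof.* The interchain term lowers $u_0$ by at most $J'/2$. It does not raise $u_\delta$, since it has zero mean in a product of chain singlets. For one chain, the three-site bound gives $u_0\ge-1/2$, and a product of dimer singlets gives $u_\delta\le-3(1+\delta)/8$.

A translation-invariant ground state $\omega$ of the uniform chain has energy density $u_0$ for both alternating chains $\pm\delta$. Hence $g_1\ge0$. If $g_1=0$, then $\omega$ minimizes the energy density of both, and so is stationary under both [13]. Taking linear combinations, it is stationary under the even bonds and the odd bonds separately.

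At time $\pi$ these two evolutions exchange the spins on their bonds. Applying them alternately gives $\omega(\mathbf S_0\cdot\mathbf S_r)=u_0\le-3/8$ for every odd $r$. But a sum of $n$ such operators is at least $-n/4-1/2$, a contradiction for large $n$. ∎

### B. Loop representation

Fix $\tau$ and $\eta$, and attach a time circle of length $\beta$ to each occupied site. We use the representation of Ref. [14]. Rotate one sublattice by $\pi$ about the $y$ axis. Up to constants, minus the energy of a chain bond becomes $(J_{ij}/2)\sum_{\sigma,\sigma'}|\sigma\sigma\rangle\langle\sigma'\sigma'|$. For an interchain bond it becomes $J'/2$ times the projector on equal spins.

Expanding $e^{-\beta H}$ produces Poisson *links* of rate $J_{ij}/2$, of two kinds:

- A *bar*, on a chain bond, cuts both time lines. It joins the two lower ends to each other, and likewise the two upper ends.
- A *rung*, on an interchain bond, joins the two lines without cutting them.

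Bars alone divide the lines into *loops*, and rungs join loops into *clusters*. The Poisson law is reweighted by $2^{\#\text{clusters}}$. For occupied sites,

$$
\epsilon_i\epsilon_j\langle S^z_iS^z_j\rangle=\tfrac14P\big((i,0)\text{ and }(j,0)\text{ are in one cluster}\big).\tag{2}
$$

Let $\Pi$ be a unit-rate Poisson process on bonds × time × $(0,2]$, whose last coordinate we call the *label*. The links can be coupled to $\Pi$ so that, on bonds between occupied sites of $\Lambda$,

$$
\{\text{points of label}\le J_{ij}/4\}\subset\{\text{links}\}\subset\{\text{points of label}\le J_{ij}\}.\tag{3}
$$

This is a standard birth-and-death coupling (cf. [15]). Points are born at unit rate and die at unit rate. A newborn point becomes a link if its label is at most $(J_{ij}/2)2^s$, where $s\in\{-1,0,1\}$ is the resulting change in the number of clusters. By detailed balance the stationary links have the required law, while all living points form $\Pi$. The law of $\Pi$ does not depend on $(\tau,\eta)$, so $\Pi$ is independent of them. From now on $P$ is the joint law of $\eta$, $\tau$, $\Pi$ and the links.

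### C. Lattice defects and boxes

"Adjacent" and "connected" include diagonal neighbors unless stated otherwise. We use Timár's lemma [16], which applies in $\mathbb Z^3$ or in a cube, with either notion of adjacency. It says that the outer boundary of a connected set, as visible from a given outside point, is connected when diagonals are allowed.

Call a site *$\pm$regular* if $\tau=\pm1$ on the $3\times3\times3$ cube around it. Let $W$ be the infinite component of the sites that are not $-$regular. Put $A=\mathbb Z^3\setminus W$, and let $O$ consist of the sites of $W$ that are not $+$regular. The components of $A\cup O$ are *islands*.

Outside the islands all sites are $+$regular. Sites of $A$ adjacent to $W$ are $-$regular, so the outer boundary of $A$ lies in $O$ and carries $\tau=-1$. By Timár's lemma, the part of each island that lies in $O$ is connected.

Partition $\mathbb Z^3$ into congruent rectangular *boxes* with sides at most $L$. The *block* $\hat Q$ is the $5\times5\times5$ array of boxes centered on $Q$. In each application we declare $Q$ *faulty* on an event that depends only on $\eta$ and $\Pi$ in $\hat Q$. Its probability will be at most a small absolute constant $q_0$.

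A box is *marked* if it is faulty or its block meets $O$. It is *good* if it is unmarked and its block misses $A$, in which case $\tau\equiv1$ on the block. An unmarked box adjacent to a good box is good.

Let $n(Q)$ be the largest size of a connected set of boxes that contains $Q$ and is at least half marked. Put $n(Q)=0$ if there is no such set.

**Lemma 2.** *(a) If $Q$ is not good, its connected component of non-good boxes has diameter less than $n(Q)$. In particular, $n(Q)=0$ implies that $Q$ is good.*

*(b) If $Q,Q'$ belong to a cubic array of boxes and $n(Q)=n(Q')=0$, they are joined in the array by a face-connected path of good boxes.*

*Proof.* (a) Far from $\Lambda$, non-good boxes are faulty, so an infinite component gives $n(Q)=\infty$. For a finite component, let $S$ consist of its boxes adjacent to the infinite part of its complement. Then $S$ is marked and connected, and has the same bounding box as the component. Joining $Q$ to $S$ takes at most $|S|$ further boxes. Thus $n(Q)\ge|S|$, which exceeds the diameter.

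(b) Otherwise, Timár's lemma gives a connected marked set $S$ separating $Q$ from $Q'$ in the array. It fits in a cube of side $|S|$. Either this cube contains $Q$ or $Q'$, or $|S|$ is at least the side of the array. Again at most $|S|$ boxes join $S$ to $Q$ or $Q'$, a contradiction. ∎

There are at most $C^m$ connected sets of $m$ boxes containing $Q$. Among any $m/4$ boxes, at least $m/500$ have disjoint blocks. Hence

$$
P\big(\text{some such set has at least }m/4\text{ faulty boxes}\big)\le\big(2Cq_0^{1/500}\big)^m .\tag{4}
$$

We fix $q_0$ so that the sum of these bounds over $m\ge1$ is at most $1/20$.

## III. Phase Transitions

Our first result is the coexistence of the two orders, for any dimerization amplitude.

**Theorem 1.** *Let $0<K_0<g$. There are $T_0,K_*>0$ such that, for each $K\ge K_*$, there are $x_0,C_0>0$ with the following properties for $0<x\le x_0$:*

*(a) $I_{\rm SP}\ge1/2$ for all $0<T\le T_0$;*

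*(b) $I_{\rm AF}>0$ for all $0<T\le\exp(-C_0x^{-1/2})$.*

The second result locates the Néel transition. Consider a unit-density Poisson process in $\mathbb R^3$, with points joined when their $\ell^1$ distance is at most $\rho$. Let $\rho_c$ be the percolation threshold, and put

$$
a=\tfrac12\ln\frac1{1-\delta},\qquad b=\ln\frac1{J'},\qquad R=\rho_c\Big(\frac{ab^2}{x}\Big)^{1/3}.
$$

**Theorem 2.** *For each $0<\varepsilon<1$ there is $a_0$ with the following property. Let $a,b\ge a_0$ and $0<K_0\le1/8$, and let $K$ exceed an absolute constant. Then Theorem 1 applies, and for all sufficiently small $x>0$,*

$$
I_{\rm AF}>0\ \text{ if }\ \ln(1/T)\ge(1+\varepsilon)R,\qquad
I_{\rm AF}=0\ \text{ if }\ \ln(1/T)\le(1-\varepsilon)R .
$$

*For $x=0$, $I_{\rm AF}=0$ at every $T>0$.*

### A. The spin-Peierls order

We need more than order on average: the lattice defects must be sparse even on the scale of the vacancy spacing.

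**Proposition 3.** *Let $g-K_0\ge4\kappa>0$. There are $\beta_1$ and $K_*$, depending only on $\kappa$, and for each $K\ge K_*$ a number $x_0(\kappa,K)>0$, with the following property. If $x\le x_0$, $\beta\ge\beta_1$ and $\ln L\le\min\{\beta,\ln(1/x)\}$, then*

$$
P(n(Q)\ge1)\le\tfrac1{10},\qquad P(n(Q)\ge m)\to0\quad(m\to\infty),
$$

*uniformly in $Q$ and $\Lambda$.*

The proof follows the idea of Ding and Zhuang [17] of transforming the disorder together with the configuration; see also [18]. Here the transformation is a translation, it acts on quantum spins, and it must remove many islands at once.

*Proof.* Let $\Phi(\tau,\eta)$ be the elastic energy plus the spin free energy, and let $G(\eta)=-T\ln\sum_\tau e^{-\beta\Phi(\tau,\eta)}$. A perturbation of norm $h$ changes either quantity by at most $h$.

**Step 1: removing islands.** Take a nonempty union of islands, with parts $O'\subset O$ and $A'\subset A$. A *wall* is a nearest-neighbor bond with unequal values of $\tau$. Let $w$ be the number of walls with both ends in $O'$, and $v$ the number of vacancies in $O'$.

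Every site of $O'$ with $\tau\ne0$ has such a wall in its $3\times3\times3$ cube. There are therefore at most $27w$ of these sites. Each island contains one, so there are at most $w$ islands. The set $\partial A'$ of bonds leaving $A'$ has at most $162w$ elements.

For any finite set $X$, define a permutation $\pi_X$ as follows. On each maximal run of $X$ along $e_1$, it sends $i$ to $i-e_1$, and the first site to the last. It fixes all other sites. Put

$$
\tau'=1\text{ on }O',\qquad\tau'=-\tau\circ\pi_{A'}\text{ on }A',\qquad\tau'=\tau\text{ elsewhere}.
$$

We claim that, for $T\le\kappa$ and $K\ge K_*(\kappa)$,

$$
\Phi(\tau,\eta)-\Phi(\tau',\eta\circ\pi_{A'})\ge\tfrac12Kw+\kappa|O'|-Cv .\tag{5}
$$

Consider the elastic energy first. The inner boundary of $A'$ is $-$regular, so the walls and zeros inside $A'$ are merely translated. No wall touching $O'$ remains. The elastic energy thus drops by at least $Kw-K_0z$, where $z$ counts the zeros of $\tau$ in $O'$.

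For the spin energy, tile space by cubes of even side $\ell$. Let $n_0$ of them lie in $O'$ and have $\tau\equiv0$. Any other cube containing a zero of $O'$ contains one of the $w$ walls, so $z\le\ell^3(n_0+w)$. Pass from $\tau$ to $\tau'$ in three stages.

1. Set $\tau=1$ on the $n_0$ cubes. To compare free energies, cut the bonds leaving them and fill their vacancies. The ground energy of a pure cube is within $C\ell^2$ of its bulk value, and its entropy is at most $\ell^3\ln2$. The spin free energy therefore drops by at least $n_0\ell^3(g-C/\ell-T)-Cv$.
2. Set $\tau=1$ on the rest of $O'$. This costs at most $C(\ell^3+27)w$.
3. Reverse and translate $\tau$ on $A'$, and translate $\eta$ there. After permuting the spins by $\pi_{A'}$, the spin Hamiltonian changes on at most $C|\partial A'|$ bonds. This costs at most $Cw$.

Choose $\ell$ with $C/\ell\le\kappa$. The total drop is at least $2\kappa\ell^3n_0+(K-C_\kappa)w-Cv$, where $C_\kappa$ depends only on $\kappa$. Since $|O'|\le\ell^3n_0+(\ell^3+27)w$, Eq. (5) follows.

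Put $\theta=2\kappa/K\le1$, and call $p=\lceil w+\theta|O'|\rceil$ the *order* of the union. The right side of (5) is at least $Kp/4-Cv$. Given $O'$, $A'$ and the values of $\tau$ on $O'$, the map $\tau\mapsto\tau'$ is injective. Therefore

$$
P\big((O',A')\text{ occurs with order }p\,\big|\,\eta\big)\le3^{p/\theta}e^{-\beta(Kp/4-Cv-\Delta_{A'})},\tag{6}
$$

where $\Delta_X=G(\eta)-G(\eta\circ\pi_X)$.

**Step 2: counting.** Suppose a connected set of $m$ boxes contains $Q$ and is half marked. Apart from the event in (4), at least $m/4$ of its blocks meet $O$. Take all islands whose $O$-parts meet these blocks. Each site lies in 125 blocks, so $|O'|\ge m/500$ and $p\ge\theta m/500$.

The pair $(O',A')$ belongs to the deterministic family $\mathcal P_p$ defined by three conditions:

- $|O'|\le p/\theta$, and $O'$ has at most $p$ components.
- $\partial A'$ consists of at most $162p$ bonds, all touching $O'$.
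- $O'$ lies in a connected set of at most $Dp$ sites containing a fixed site of $Q$, where $D=10^5L^3/\theta$.

We use the following count twice. Suppose $k$ points lie in some connected set of size at most $s$ through a fixed site. Order them along a tour of a spanning tree. Their successive displacements have total $\ell^1$ length at most $6s$, so the number of choices is at most

$$
[C(1+s/k)]^{3k}.\tag{7}
$$

Apply this to one point in each component of $O'$. The shapes of the components and the choice of $\partial A'$ contribute at most $C^{p/\theta}$. Thus

$$
3^{p/\theta}|\mathcal P_p|\le\exp[Cp(\theta^{-1}+\ln L)].\tag{8}
$$

For $x\le x_0(\theta)$ and $L\le1/x$, the right side is at most $x^{-Cp}$, and $D\le x^{-4}$.

**Step 3: the disorder.** We show that, for an absolute constant $C_1$, outside an event of probability $2x^{p^{1/4}}$,

$$
v\le C_1p\quad\text{and}\quad\Delta_{A'}\le7C_1p\qquad\text{throughout }\mathcal P_p .\tag{9}
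$$

For $x=0$ there is nothing to prove. The first bound fails for a given $O'$ with probability at most $2^{p/\theta}x^{C_1p}$, so a union bound suffices.

For the second we use the coarse graining of Fisher, Fröhlich and Spencer [19]. The permutations $\pi_X$ and $\pi_Y$ differ on at most $3|X\triangle Y|$ sites. Condition on the common values of $\eta\circ\pi_X$ and $\eta\circ\pi_Y$ at all other sites. Then $G(\eta\circ\pi_X)$ and $G(\eta\circ\pi_Y)$ have the same mean. Each depends on at most $3|X\triangle Y|$ independent variables, and changing one of these changes it by at most $C$.

For $x\le1/4$, the Kearns–Saul inequality [20] gives

$$
\mathbb E\,e^{s(\eta_i-\mathbb E\eta_i)}\le e^{s^2/(2\ln(1/x))}\qquad(s\in\mathbb R).
$$

Applying it to the martingale differences yields

$$
P(|\Delta_X-\Delta_Y|>t)\le4x^{\,ct^2/|X\triangle Y|}.\tag{10}
$$

Let $A_k$ be the union of the dyadic cubes of side $2^k$ that are more than half filled by $A'$, so $A_0=A'$. In such a cube, or in two sharing a face, the discrete Poincaré inequality bounds the smaller of the volumes of $A'$ and its complement. The bound is $C2^k$ times the number of bonds of $\partial A'$ there. It follows that

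$$
|A_k\triangle A_{k+1}|\le C2^kp,
$$

and that $A_k$ has at most $C4^{-k}p$ boundary faces, each within distance $C2^k$ of $\partial A'$. In particular, $A_k$ is empty once $4^k>Cp$.

Apply (7) on the lattice of these cubes. As $A'$ ranges over $\mathcal P_p$, the number of pairs $(A_k,A_{k+1})$ is at most $x^{-C(k+1)4^{-k}p}$.

Now use (10) with $t=C_1p2^{-k/4}$. The exponent of $x$ is at least $cC_1^2p2^{-3k/2}$, which exceeds twice the counting exponent when $C_1$ is large. Also $p2^{-3k/2}\ge cp^{1/4}$ whenever $4^k\le Cp$. The total failure probability is thus at most $x^{p^{1/4}}$. Summing the increments over $k$ proves (9).

**Step 4: summation.** Enlarge $K_*$ so that, under (9), the expression in parentheses in (6) is at least $Kp/8$. By (8), the sum of (6) over $\mathcal P_p$ is at most $e^{-\beta Kp/16}$, provided $\beta\ge C/\kappa$, $K\ge C$ and $\ln L\le\beta$.

Hence $P(n(Q)\ge m)$ is bounded by the tail sum of (4) plus

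$$
\sum_{p\ge\max(1,\,\theta m/500)}\big(e^{-\beta Kp/16}+2x^{p^{1/4}}\big).
$$

Both assertions follow. ∎

*Proof of Theorem 1(a).* Take $L=1$, no faulty boxes, and $T_0=1/\beta_1$. Lemma 2(a) gives $P(\tau_i\ne1)\le1/10$. Hence $\mathbb E\langle\tau_i\rangle\ge4/5$, and $I_{\rm SP}\ge16/25$ by Jensen's inequality. ∎

### B. Néel order at any dimerization

We work in a time slab $|t|<\beta_*/2$ with $\beta_*\le\beta$. One construction then covers all lower temperatures.

An *anchor* consists of an occupied site $o$ next to a vacancy on its chain, together with the next $2k$ sites on the other side. These must be occupied, and we group them into $k$ consecutive pairs. The anchor is *sealed* if no arc of a loop that starts on the line of $o$ and stays in the slab leaves the anchor.

Take two anchors whose sites $o,o'$ differ in both transverse coordinates. Let $\Gamma$ be the path from $o$ to $o'$ running first along $e_2$, then along $e_1$, then along $e_3$. It meets their two chains only at its ends. Suppose it contains no vacancy.

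Call a time window $[t-\frac12,t+\frac12]$ *joining* if:

1. each pair of both anchors has a bar in each half of the window;
2. successive bonds of $\Gamma$ have a link alternately in the upper and lower half;
3. apart from the bonds and halves just specified, no bar in the window touches $\Gamma$ or the anchors.

Two anchors are *joined* if they have joining windows in the slab on both sides of time zero.

**Lemma 4.** *Sealed anchors connected by a sequence of joined pairs of sealed anchors all meet one cluster at time zero.*

*Proof.* In a joining window, the two ends of each bond of $\Gamma$ are touched by no other bond's bars in the half assigned to it. That bond therefore connects its two ends at time $t$. So $(o,t)$ and $(o',t)$ are in one cluster.

By conditions 1 and 3, every point of the anchor at time $t$ other than $(o,t)$ lies on a loop that closes inside the window. Let $t<t'$ be the centers of two joining windows of one anchor, possibly with different partners. Follow the loop upward from $(o,t)$. It must leave the region between times $t$ and $t'$, and until then it stays in the anchor. The only available exit is $(o,t')$. Thus all these points lie on one loop, which crosses time zero inside the anchor. ∎

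*Proof of Theorem 1(b).* This argument holds for every lattice configuration. We mark only faulty boxes and call all others good. Lemma 2(b) still holds, and (4) gives $P(n(Q)\ge1)\le1/20$.

Take cubic boxes of side $L=\lceil Mx^{-1/2}\rceil$. As anchors use complete chain segments of odd length that lie, with both bounding vacancies, in one box. These are automatically sealed. The importance of odd segments is familiar from chain mean-field theory [21].

Each of the $L^2$ chains in a box contains an anchor with probability at least $cx^2L^2$, independently. A box therefore has none with probability at most $e^{-cM^4}$.

Consider pairs of anchors in different boxes of a block. The expected number of such pairs that share a transverse coordinate, or whose path contains a vacancy, is $O(M^8(L^{-1}+xL))$. It tends to zero with $x$.

Choose one anchor in each box by a fixed rule. By (3), a window is joining for every $\tau$ if $\Pi$ has two properties. It must have points of label at most $\min(1-\delta,J')/4$ where links are required, and no points where bars are forbidden. This has probability at least $e^{-C'L}$, where $C'$ depends on $\delta$ and $J'$. Disjoint windows are independent.

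Declare $Q$ faulty unless its anchor exists and is joined in this way to those of its six neighbors. Choose $M$ large, then $\beta_*=\exp(C_0x^{-1/2})$ with $C_0>C'M$, then $x$ small. The probability of a fault is then at most $q_0$.

Take a largest cubic array of boxes whose blocks lie in $\Lambda$. By Lemmas 2(b) and 4, any two of its blocks meet a common cluster at time zero with probability at least $4/5$. The number of boxes is proportional to $|\Lambda|$, and each site lies in 125 blocks. All terms in (2) are nonnegative, so $I_{\rm AF}>0$. ∎

### C. The Néel temperature

We now prove Theorem 2. For large $a_0$, Lemma 1 gives $g-K_0\ge1/10$. Proposition 3 thus applies with $\kappa=1/40$, and $\beta_1,K_*$ are absolute constants.

**Decay through the dimerized background.** In the block of a good box, $\tau\equiv1$. The strong bonds divide the sites into *dimers*, and $\Lambda$ is a union of dimers. A dimer is *broken* if it contains a vacancy, and *intact* otherwise. Use the norm

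$$
\|v\|=a|v_1|+b|v_2|+b|v_3|.
$$

A *cut* is a point of $\Pi$ of label at most $1/4$ on an intact dimer. A *bridge* is a point of label at most $1-\delta$ on a weak bond, or at most $J'$ on an interchain bond. By (3), a path in a cluster cannot pass a cut in the time direction, and it changes dimer only at bridges. This compares the clusters with a continuous-time percolation process, as in [22].

A *hop* is a sequence of bridges in which consecutive ones are joined along an intact dimer by a time interval without cuts. In a hop with the fewest bridges these intervals are disjoint. In the expected number of such hops, each interval contributes at most $\int e^{-|t|/4}dt=8$. A step along the chain thus has weight $8(1-\delta)$, and a transverse step has weight $16J'$.

Put $\nu=\varepsilon/4$. Multiply the weight of a step $v$ by $e^{(1-\nu)\|v\|}$ and sum over the six directions. The result is

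$$
16(1-\delta)^\nu+64J'^{\,\nu}\le\tfrac12
$$

for large $a_0$. Summing the geometric series shows that, for a given dimer and a given time interval of length $t$,

$$
P(\text{a hop starts there and spans a distance}\ge s)\le t\,e^{-(1-\nu)s}.\tag{11}
$$

**The Poisson limit.** Rescale positions by

$$
v\mapsto(av_1,bv_2,bv_3)\,(x/ab^2)^{1/3}.
$$

The distance $\|v\|=R$ becomes $\ell^1$ distance $\rho_c$. As $x\to0$, both the vacancies and the broken dimers converge to a unit-density Poisson process. Choose boxes made of whole dimers whose images converge to cubes of side $M$.

We use two results on the Poisson graph restricted to a cube of side $s$ [23]. Both hold with probability tending to one as $s\to\infty$.

- For $\rho<\rho_c$, every component has diameter at most $s/20$.
- For $\rho>\rho_c$, one component has diameter at least $s/2$, and all others have diameter at most $s/20$.

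For fixed $M$, these events have boundaries of probability zero, so their probabilities converge under the Poisson limit. We take $M$ large and then $x$ small.

**Order below the transition.** Put $\beta_*=e^{(1+\varepsilon)R}$, and form the vacancy graph with $\rho=(1+\varepsilon/2)\rho_c$. To each vacancy assign the anchor consisting of its dimer partner $o$ and the next $k=\lceil2R/a\rceil$ dimers.

The number of vacancies in a block is bounded in probability. With probability tending to one, their second coordinates are all distinct, and so are their third coordinates. Then the anchors in the central $3\times3\times3$ boxes, and the paths $\Gamma$ between them, are free of vacancies and lie in the block.

An unsealed anchor requires a hop along its chain spanning at least $2ak\ge4R$. By (11), this has probability at most $e^{2R-3R}$.

For neighboring vacancies in the graph, $\|o-o'\|\le(1+\varepsilon/2)R+2a$. The path $\Gamma$ contains at most $(|o_1-o_1'|+1)/2$ weak bonds. By (3), a weak bond has a link in a prescribed half-window on an event of $\Pi$ of probability at least $c(1-\delta)$. For an interchain bond the bound is $cJ'$. Every other requirement costs an absolute factor per site. So $\Pi$ forces a given window to be joining with probability at least

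$$
\exp\big[-\|o-o'\|-a-C(k+|\Gamma|)\big]\ge\beta_*^{-1}e^{\varepsilon R/4-3a}.
$$

Here we used $k+|\Gamma|\le CR/a_0$ and took $a_0$ large. There are at least $\beta_*/3$ disjoint windows on each side of zero. The two anchors are therefore joined with probability tending to one.

Declare $Q$ faulty unless all of the following hold:

- the transverse coordinates of the vacancies in its block are distinct as above;
- the supercritical graph event holds in each of the central 27 boxes and in their union;
- $\Pi$ forces, in the manner just described, all anchors there to be sealed and all graph neighbors to be joined.

This has probability at most $q_0$. In each box, select by a fixed rule a vacancy in the large component of that box. For neighboring good boxes, the selected vacancies lie in the same component of the 27-box graph. By Lemma 4, their anchors meet one cluster at time zero.

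Proposition 3 applies for every $\beta\ge\beta_*$, since $L=O(x^{-1/3})$. Lemma 2(b) and Eq. (2) now give $I_{\rm AF}>0$, as in Sec. III B.

**No order above the transition.** There are three temperature ranges.

*(i) $\ln(1/x)\le\beta\le e^{(1-\varepsilon)R}$.* Use the same boxes. Declare $Q$ faulty if its block contains a hop spanning at least $(1-\varepsilon/2)R$. By (11), this has probability at most $|\hat Q|e^{-\varepsilon R/4}$, which tends to zero. Also declare it faulty if the graph of broken dimers in $\hat Q$, with $\rho=(1-\varepsilon/2)\rho_c$, has a component of diameter greater than $M/4$.

A path in a cluster splits into hops at the broken dimers. A path from a good box to the outermost dimers of its block would therefore produce a component of diameter at least $2M-2\rho_c-o(1)$. So no such path exists.

*(ii) $\beta_1\le\beta\le\ln(1/x)$.* For $x=0$ this includes all $\beta\ge\beta_1$. Use cubes whose side $L$ is the least even integer at least $\beta$. Declare $Q$ faulty if its block contains a vacancy or a hop spanning at least $L$. The probability is at most

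$$
125L^3\big(x+\beta e^{-3L/4}\big),
$$

which is below $q_0$ if the absolute constant $\beta_1$ is large enough and $x$ is small. Again no cluster crosses from a good box to the outermost dimers of its block.

In both ranges, a cluster joining sites with $|i-j|_\infty>5L$ meets only non-good boxes. Lemma 2(a) gives $n(Q)\ge|i-j|_\infty/L-1$ for the box containing $i$. By Proposition 3 and Eq. (2), the averaged correlation tends to zero with distance, uniformly in $\Lambda$. Hence $I_{\rm AF}=0$.

*(iii) $\beta\le\beta_1$.* By (3), the bonds carrying links are dominated, for every $\tau$, by independent bond percolation. Its parameters are $1-e^{-2\beta_1}$ along the chains and $\beta_1J'$ between them. A cluster within one chain has mean size at most $2e^{2\beta_1}$. A branching bound gives finite mean cluster size when $8\beta_1J'e^{2\beta_1}<1$, which holds for large $a_0$. So $I_{\rm AF}=0$ here too. This proves Theorem 2. ∎

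## IV. Discussion

In the regime of Theorem 2, the model reproduces the sequence of ordered phases seen in Ref. [3]. Below $T_0$ the crystal is dimerized and at first has no Néel order. At a much lower temperature Néel order appears while the dimerization persists. The pure crystal has no Néel order at any positive temperature, so the vacancies are its cause. As $x\to0$, the dimerization temperature stays above $T_0$, while

$$
(1-\varepsilon)R\le\ln(1/T_N)\le(1+\varepsilon)R,\qquad R=\rho_c\,(ab^2/x)^{1/3}.
$$

This establishes the percolation picture of Refs. [9,10] from a microscopic Hamiltonian, without assuming an effective model for the released moments or a rigid background. The coefficient is asymptotically exact as $\delta\to1$ and $J'\to0$. At fixed couplings we have not shown that $x^{1/3}\ln(1/T_N)$ converges.

Theorem 1 requires no expansion in $\delta$. Its magnetic part rests on the conservation of $S^z$ in each chain segment. It shows that, in this model, neither a threshold concentration nor the form $\exp(-B/x)$ can describe the limit $x\to0$. This does not conflict with the fit of Ref. [4] over a finite range of $x$.

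The model is idealized. The interchain exchange is of Ising type, there is no second-neighbor frustration, and the lattice is classical, discrete and stiff. We have not estimated $x_0$, so the theorems make no prediction at the 2–6% concentrations of Ref. [3]. They also do not address the loss of dimerization reported at higher Mg doping [24]. Extending the proof to a fully isotropic interchain exchange would require control of continuous symmetry breaking, which these methods do not provide.
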